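# Monotone projected counting is parsimoniously complete for #·NP, up to a random seed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haak, Kontinen, Müller, Vollmer and Yang proved that counting the models of monotone existentially quantified CNF formulae is #·NP-complete under Turing reductions. They conjectured that the corresponding class, counting teams in dependence logic, is smaller than #·NP and does not even contain #P. We give a reduction that preserves the count exactly. It uses a random seed, and almost every seed works for all inputs of a given length. Hence both conjectures are false in the non-uniform setting. Under a time-versus-space hardness hypothesis we remove the seed, which refutes the conjectures as stated. Removing it unconditionally would prove AM = NP. With no seed and no hypothesis, we give a reduction that multiplies the count by a fixed number.

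## 1. Introduction

A $\Sigma_1\mathrm{CNF}$ formula has the form $\psi(x_1,\dots,x_m)=\exists\bar y\,\theta$, with $\theta$ in CNF. We assume $m\ge1$. It belongs to $\Sigma_1\mathrm{CNF}^-$ if its free variables occur only negatively. Write $\#\psi$ for the number of satisfying assignments to the free variables, and $\#_*\psi$ for the same number with the all-zero assignment excluded. The corresponding problems on $\Sigma_1\mathrm{CNF}^-$ are $\#\Sigma_1\mathrm{CNF}^-$ and $\#\Sigma_1\mathrm{CNF}^-_*$.

The class #·NP, also called SpanP [9], consists of the functions $x\mapsto|S_x|$, where $S_x\subseteq\{0,1\}^{\mathrm{poly}(|x|)}$ and the relation $y\in S_x$ is in NP.

Let #Dep, #Ind and #Inc be the classes of functions that count the nonempty teams satisfying a fixed formula of dependence, independence and inclusion logic, respectively [8]. Inputs are finite structures with built-in $\le,+,\times$, and strings are viewed as structures in the usual way. We disregard one-element structures, which have only one nonempty team.

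### Previous results

Haak et al. [8] proved the following.

* $\#\Sigma_1\mathrm{CNF}^-$ and $\#\Sigma_1\mathrm{CNF}^-_*$ are #·NP-complete under **Turing** reductions. This is their main technical theorem. The reduction makes polynomially many queries and interpolates.
* $\#\Sigma_1\mathrm{CNF}^-_*$ is complete for #Dep under first-order reductions.
* #Dep ⊆ #Ind = #·NP, and #Inc ⊆ TotP ⊆ #P.

Because dependence logic is downward closed, they conjectured that **#Dep ≠ #·NP** and that **#P ⊄ #Dep**. To my knowledge, their results are the best known on these questions.

Turing reductions are too coarse to decide the conjectures. By Toda and Watanabe [16], every #P-complete problem is already #·NP-hard under Turing reductions; see also [3]. What is needed is a *parsimonious* reduction, that is, one that preserves the count.

### New results

**Theorem 1 (main theorem).** There is a polynomial-time algorithm that takes a seed $z\in\{0,1\}^{4n^2}$, where $n\ge6$, and a $\Sigma_1\mathrm{CNF}$ formula $\psi$ of bit length at most $n$, and outputs formulae $\varphi,\varphi'\in\Sigma_1\mathrm{CNF}^-$ with the following property. For all but a $2^{-n}$ fraction of the seeds,
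$$\#_*\varphi=\#\varphi'=\#\psi\qquad\text{for all such }\psi\text{ simultaneously.}$$
The output clauses have width at most 3. If $\psi$ has $m$ free variables, the outputs have $O(m+\log n)$.

Thus both monotone problems are #·NP-complete under randomized parsimonious reductions, and under parsimonious reductions computed by polynomial-size circuits.

**Corollary 2.** For every #·NP function $f$ on $\sigma$-structures there is a dependence logic formula $\chi$, over $\sigma$ and one extra relation symbol $Z$, with the following property. For each $n\ge2$, all but a $2^{-n}$ fraction of the interpretations of $Z$ on $\{0,\dots,n-1\}$ satisfy
$$f(\mathcal A)=|\{X\neq\emptyset:(\mathcal A,Z)\models_X\chi\}|\quad\text{for every }\mathcal A\text{ of size }n.$$
In particular, with arbitrary built-in relations, dependence logic and independence logic define the same counting functions.

To remove the seed we use a hypothesis saying that time cannot be simulated in polynomially smaller space, even with advice.

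> **(H)** There is $\varepsilon>0$ such that, for every time-constructible $T$ with $2^n\le T(n)\le2^{2^{O(n)}}$,
> $$\mathrm{DTIME}[T^{O(1)}]\not\subseteq\text{i.o.-}\mathrm{DSPACE}[T]/2^{\varepsilon n}.$$

The right side consists of the languages that some machine with space $T(n)$ and $2^{\varepsilon n}$ advice bits decides correctly on infinitely many input lengths. This is a space-bounded form of the hypotheses of Korten and Santhanam [11]. It asks for more than the usual derandomization hypothesis, which concerns exponential time only.

**Theorem 3.** Assume either (H) or NP = coNP. Then both monotone problems are #·NP-complete under deterministic parsimonious reductions, $\#\Sigma_1\mathrm{CNF}^-_*$ is #·NP-complete under first-order reductions, and
$$\#\mathrm P\subseteq\#\mathrm{Dep}=\#\mathrm{Ind}=\#{\cdot}\mathrm{NP}.$$

So a proof of either conjecture of [8] would refute (H) and separate NP from coNP. I do not prove the uniform equality unconditionally. Part (b) of the next theorem shows that doing so would prove AM = NP.

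**Theorem 4.**

(a) There are integers $1\le c_m\le16^m$, computable in time $\mathrm{poly}(m)$, and a deterministic polynomial-time map from $\Sigma_1\mathrm{CNF}$ formulae $\psi$ to pairs $\varphi,\varphi'\in\Sigma_1\mathrm{CNF}^-$ such that
$$\#_*\varphi=\#\varphi'=c_m\cdot\#\psi,$$
where $m$ is the number of free variables of $\psi$.

(b) Suppose that for some $\delta>0$ a deterministic polynomial-time map $\psi\mapsto\varphi\in\Sigma_1\mathrm{CNF}^-$ achieves $\#\psi\le\#_*\varphi\le2^{m^{1-\delta}}\#\psi$. Then AM = NP. In particular, #Dep = #·NP implies AM = NP.

(c) If #P ⊆ #Dep, then MA = NP.

**Theorem 5.** #Inc ⊆ #Dep, unconditionally.

In [8] it is shown that $\#\mathrm{DualHorn}_*$ is in #Inc, and it is left open whether it is in #Dep. Theorem 5 shows that it is.

## 2. Preliminaries

Logarithms are binary. A *downset* is a possibly empty family of sets that is closed under taking subsets. An *NP family of downsets* assigns to each input $x$ a downset $\Delta_x$ on a ground set listable in polynomial time, such that the relation $X\in\Delta_x$ is in NP. We identify sets with their characteristic vectors.

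**Lemma 6.** For an NP family of downsets, one can compute from $x$ in polynomial time a $\Sigma_1\mathrm{CNF}^-$ formula of clause width at most 3 whose set of models is $\Delta_x$. Moreover, the following are equivalent for a function $f$:

1. $f$ counts the nonempty members of an NP family of downsets.
2. $f$ reduces parsimoniously to $\#\Sigma_1\mathrm{CNF}^-_*$.
3. $f\in\#\mathrm{Dep}$.

*Proof.* The Cook–Levin construction gives a 3CNF $\theta$ such that $\exists\bar y\,\theta(\bar w,\bar y)$ holds exactly when $\bar w\in\Delta_x$. Since $\Delta_x$ is a downset, the formula
$$\exists\bar w\,\exists\bar y\,\Big(\theta(\bar w,\bar y)\wedge\bigwedge_i(\neg x_i\vee w_i)\Big)$$
also defines it. This proves the first claim and 1⇒2. The models of a $\Sigma_1\mathrm{CNF}^-$ formula form a downset, which gives 2⇒1. Dependence logic is downward closed and has data complexity in NP, which gives 3⇒1.

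For 1⇒3, identify the ground set of $\Delta_{\mathcal A}$ with an initial segment of the $k$-tuples over $\mathcal A$, for a large constant $k$. By Fagin's theorem [4], a $\Sigma^1_1$ sentence $\alpha(R')$ expresses $R'\in\Delta_{\mathcal A}$. The sentence
$$\exists R'\,\big(\alpha(R')\wedge\forall\bar x\,(\neg R(\bar x)\vee R'(\bar x))\big)$$
then expresses $R\in\Delta_{\mathcal A}$, and $R$ occurs in it only negatively. By Kontinen and Väänänen [10], such a sentence is equivalent, on nonempty teams viewed as relations $R$, to a dependence logic formula. ∎

We use two further published results.

**Tail bound** (Bellare and Rompel [1]). Let $t\ge4$ be even, and let $Y$ be a sum of $t$-wise independent $[0,1]$-valued random variables, with $\mathbb EY=\mu$. For every $A>0$,
$$\Pr[|Y-\mu|\ge A]\le8\left(\frac{t\mu+t^2}{A^2}\right)^{t/2}.$$

**Extractors** (Guruswami, Umans and Vadhan [7]). For $\ell\ge2r$ and $\eta>0$ there is a polynomial-time computable extractor
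$$E:\{0,1\}^\ell\times\{0,1\}^{O(\log(\ell/\eta))}\to\{0,1\}^r$$
for min-entropy $2r$ with error $\eta$. Given $B\subseteq\{0,1\}^r$, call $w$ *exceptional for $B$* if $\Pr_s[E(w,s)\in B]>|B|2^{-r}+\eta$. Then
$$\text{fewer than }2^{2r}\text{ strings are exceptional for }B.\tag{1}$$
Otherwise the uniform distribution on the exceptional strings would violate the extractor property.

Finally, for $S\subseteq\{0,1\}^m$, let $S^-$ be $S$ without its least element, with $\emptyset^-=\emptyset$. If membership in $S$ has NP certificates, so does membership in $S^-$: also certify a smaller element of $S$. This is the standard decrement trick for SpanP; cf. [13].

## 3. The parsimonious reduction

Call a set $P$ of positive integers **solid** if
$$p\in P\ \text{ and }\ 1\le p'\le p/16\quad\Longrightarrow\quad p'\in P.$$

We first show that a solid set can be turned into a downset with the same number of nonempty members. We then turn any NP set into an NP set of integers of exactly the same size, which is solid for almost every seed.

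### 3.1 From solid sets to downsets

**Lemma 7.** For each $\ell\ge1$ there are a set $V$ of size $O(\ell)$ and an injection $F$ from $\{1,\dots,2^\ell\}$ to the nonempty subsets of $V$, computable in time $\mathrm{poly}(\ell)$, with the following property. Every nonempty proper subset of $F(p)$ equals $F(p')$ for some $p'\le p/16$.

*Proof.* Let $M=290\ell$, and let $V$ be the disjoint union of sets $V_0,\dots,V_{17}$ of size $M$. For $r=1,\dots,\ell$ define two blocks:

* Block $2r-1$ lists the $r$-subsets of $V_0$.
* Block $2r$ lists the $r$-subsets of $V_1$, then those of $V_2$, and so on up to $V_{17}$.

Use lexicographic order within each $V_i$. Concatenate the blocks in order, and let $F(p)$ be the $p$-th entry. Standard unranking with binomial coefficients computes $F$ in polynomial time.

The block sizes are $b_{2r-1}=\binom Mr$ and $b_{2r}=17\binom Mr$. For $r<\ell$,
$$\binom M{r+1}\Big/\binom Mr=\frac{M-r}{r+1}\ge289=17^2.$$
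So $b_{k+1}\ge17b_k$ for all $k<2\ell$. In particular, the list has at least $2^\ell$ entries.

Suppose $F(p)$ lies in block $k$. A nonempty proper subset of it lies in one of the blocks $k-2,k-4,\dots$. Its position $p'$ therefore satisfies
$$p'\le b_1+\dots+b_{k-2}\le b_{k-1}/16<p/16.\qquad∎$$

For $P\subseteq\{1,\dots,2^\ell\}$, define the downset
$$\Delta(P)=\{X: X\subseteq F(p)\text{ for some }p\in P\}.$$
By Lemma 7,
$$\text{if $P$ is solid, then $\Delta(P)$ has exactly $|P|$ nonempty members.}\tag{2}$$

### 3.2 An exact recounting of an NP set

Let $S\subseteq\{0,1\}^m$, let $h:\{0,1\}^m\to\{0,1\}^m$ be any function, and let $L\ge2$ be an integer. Give each $y\in S$ the *key* $h(y)y\in\{0,1\}^{2m}$. Distinct elements have distinct keys. For a string $v$ of length at most $2m$, put
$$S_v=\{y\in S:\text{the key of $y$ begins with }v\},\qquad a(v)=\min(L,|S_v|).$$

Number each string $v$ of length less than $2m$ by the integer $i$ with binary expansion $1v$. Thus $2^{|v|}\le i<2^{|v|+1}$. Define
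$$d_0=\min(L,|S|),\qquad d_i=a(v0)+a(v1)-a(v)\quad(1\le i<4^m).$$
Since $a(v)=\min(L,\,a(v0)+a(v1))$, for $i\ge1$ we have
$$d_i=\max(0,\ a(v0)+a(v1)-L)\in\{0,\dots,L\}.\tag{3}$$
Finally, let
$$P(S,h)=\{iL+j:\ 0\le i<4^m,\ 1\le j\le d_i\}.$$

**Lemma 8.** For every $h$ we have $|P(S,h)|=|S|$. Membership in $P(S,h)$ can be certified by exhibiting at most $2L$ elements of $S$.

*Proof.* The sum $\sum_id_i$ telescopes to $\sum_{|v|=2m}a(v)$. This equals $|S|$, because keys are distinct.

Let $1\le j\le L$. We have $d_0\ge j$ exactly when $S$ has $j$ distinct elements. For $i\ge1$, equation (3) shows that $d_i\ge j$ exactly when there are sets $A_0\subseteq S_{v0}$ and $A_1\subseteq S_{v1}$ with
$$|A_0|\le L,\qquad|A_1|\le L,\qquad|A_0|+|A_1|\ge L+j.\qquad∎$$

### 3.3 A balanced hash function gives a solid set

Put $\mu_v=|S|\,2^{-|v|}$. Call $h$ *balanced for $S$* if
$$\big||S_v|-\mu_v\big|\le\tfrac12\max(\mu_v,L)\qquad\text{whenever }|v|\le m.$$

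**Lemma 9.** If $h$ is balanced for $S$, then $P=P(S,h)$ is solid.

*Proof.* For $|v|\le m$, balance gives two implications:
$$\mu_v\le L/2\ \Rightarrow\ |S_v|\le L,\qquad\qquad\mu_v\ge2L\ \Rightarrow\ |S_v|\ge L.\tag{4}$$
Let $p=iL+j\in P$ and $p'=i'L+j'\le p/16$, where $i'\ge0$ and $1\le j,j'\le L$. If $i=0$, then $p'\le p\le d_0$, so $p'\in P$.

Suppose $i\ge1$, and let $v$ be the string numbered $i$. Since $d_i>0$, equation (3) gives $|S_v|>L$. In particular, $d_0=L$.

Every string $u$ of length $m$ has $\mu_u\le1$, and hence $|S_u|\le L$ by (4). It follows that $|v|<m$. Applying (4) to $v$ now gives $\mu_v>L/2$.

From $p\le2iL$ we obtain $i'<i/8$. If $i'=0$, then $p'\in P$ because $d_0=L$. Otherwise $i'$ numbers a string $u$ with $2^{|u|}\le i'<2^{|v|-2}$, so $|u|\le|v|-3$. Therefore
$$\mu_{u0}=\mu_{u1}\ge4\mu_v>2L.$$
By (4), $a(u0)=a(u1)=L$. Hence $d_{i'}=L$, and $p'\in P$. ∎

### 3.4 Proof of Theorem 1

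Put $t=4n$ and $L=32t$. Read the seed $z$ as the coefficients of a polynomial of degree less than $t$ over $\mathbb F_{2^n}$. This field can be constructed in deterministic polynomial time [14].

Let $S\subseteq\{0,1\}^m$ be the set of models of $\psi$, so $m\le n$. Define $h(y)$ as the first $m$ bits of the value of the polynomial at $y0^{n-m}$. For a uniformly random seed, the values $h(y)$ are uniform and $t$-wise independent.

Fix $v$ with $|v|\le m$, and put $W=\max(\mu_v,L)$. Then $|S_v|$ is a sum of $t$-wise independent indicators with total mean $\mu_v$. Also,
$$\frac{t\mu_v+t^2}{(W/2)^2}\le\frac{8t}{W}\le\frac14.$$
By the tail bound, balance fails at $v$ with probability at most $8\cdot2^{-t}$. The same bound holds with $S^-$ in place of $S$.

Call $z$ a **good seed** if $P(S,h)$ and $P(S^-,h)$ are solid for every $\psi$ of length at most $n$. There are fewer than $2^{n+1}$ formulae, two sets per formula, and fewer than $2^{n+1}$ strings $v$ per set. By Lemma 9, the fraction of seeds that are not good is at most
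$$2^{n+1}\cdot2\cdot2^{n+1}\cdot8\cdot2^{-4n}=2^{6-2n}\le2^{-n}.$$

Apply Lemma 7 with $\ell=2m+\lceil\log L\rceil$, and define
$$\Delta_{\psi,z}=\Delta(P(S,h)),\qquad
\Delta'_{\psi,z}=\begin{cases}\Delta(P(S^-,h))\cup\{\emptyset\}&\text{if }S\ne\emptyset,\\ \emptyset&\text{if }S=\emptyset.\end{cases}$$
By Lemma 8 these are NP families of downsets, on $O(m+\log n)$ points.

Suppose $z$ is good. By (2) and Lemma 8, $\Delta_{\psi,z}$ has exactly $|S|$ nonempty members, and $\Delta'_{\psi,z}$ has exactly $|S|$ members in total. Lemma 6 turns the two families into the required formulae $\varphi$ and $\varphi'$. ∎

### 3.5 Proof of Corollary 2

By Cook–Levin, $f(\mathcal A)=\#\psi_{\mathcal A}$ for a formula computable in polynomial time. Bound its length by a polynomial $p(n)\ge\max(n,6)$. Choose the arity $k$ of $Z$ so that $n^k\ge4p(n)^2$ for all $n\ge2$.

Let $z$ consist of the first $4p(n)^2$ bits of $Z$. Apply Lemma 6 to the NP family $(\mathcal A,Z)\mapsto\Delta_{\psi_{\mathcal A},z}$. The resulting formula $\chi$ gives the correct count whenever $z$ is good.

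For the last assertion, take an independence logic formula and treat its built-in relations as part of the input. Its counting function is then in #·NP, so the first assertion applies. Fix a suitable $Z$ for each $n$ as one more built-in relation. The reverse inclusion follows from #Dep ⊆ #Ind. ∎

## 4. Removing the seed

Goodness of a seed is a $\Pi_2^p$ property: for all $\psi$, $p$ and $p'\le p/16$, one NP statement implies another. In particular, it is decidable in polynomial space.

**Proposition 10.** Put $N_j=2^{2^j}$. Under (H), for all large $j$, a good seed of length $N_j$ can be computed in time $\mathrm{poly}(N_j)$.

Here $N_j=4n^2$ for $n=\sqrt{N_j}/2$.

A pseudorandom generator would only give a list of seeds, most of them good, whereas we need a single good seed. The proof builds on three known ideas:

* feeding a hard truth table to an extractor, which goes back to Sipser [15];
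* repeating this at a smaller scale, as in Korten and Santhanam [11];
* using a final weak string as the seed of a condenser, as in work on block sources [2, 5].

We construct the required condenser by recursion, together with the good seed.

Fix an integer $k\ge2$ with $1/k<\varepsilon$. The hypothesis is used only through the following lemma.

**Lemma 11.** Assume (H). Let $\ell_j=2^{\lambda(j)}$, where $\lambda(j)=p2^j$ or $\lambda(j)=p\lfloor j/q\rfloor$ for positive integer constants $p,q$. Let $A_{j,\tau}\subseteq\{0,1\}^{\ell_j}$ be sets indexed by $j$ and by strings $\tau$ of length at most $\ell_j^{1/k}$. Suppose that one machine decides membership in these sets in space $\mathrm{poly}(N_j)$.

Then there are strings $w_j\in\{0,1\}^{\ell_j}$, computable in time $\mathrm{poly}(N_j)$, such that for all large $j$ and all $\tau$,
$$|A_{j,\tau}|\le2^{\ell_j^{1/k}}\quad\Longrightarrow\quad w_j\notin A_{j,\tau}.$$

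*Proof.* For a large constant $c$, put $T(\lambda)=2^{c\lambda}$ in the first case and $T(\lambda)=2^{c\,2^{q(\lfloor\lambda/p\rfloor+1)}}$ in the second. In both cases (H) applies to $T$, and
$$N_j^c\le T(\lambda(j))\le\mathrm{poly}(N_j).$$
Let $w_j$ be the truth table, at input length $\lambda(j)$, of the hard language supplied by (H). It is computable in time $\mathrm{poly}(N_j)$.

Suppose $w_j$ lies in a set $A_{j,\tau}$ of the stated size. Take as advice $j$, $\tau$ and the rank of $w_j$ in $A_{j,\tau}$. For large $j$ this is $O(\ell_j^{1/k})\le2^{\varepsilon\lambda(j)}$ bits. From this advice, a fixed machine recovers $w_j$ by enumerating $A_{j,\tau}$, and so decides the language at length $\lambda(j)$. If $c$ was chosen large enough, the machine uses space at most $N_j^c$. By (H), this can happen for only finitely many $j$. ∎

### Proof of Proposition 10

**Parameters.** Put
$$u_j=2^{\lfloor j/(k+1)^3\rfloor},\qquad s_j=u_j^k,\qquad r_j=u_j^{k+1},\qquad D_j=r_j^k,\qquad j'=\lfloor j/(k+1)\rfloor.$$
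For large $j$,
$$r_{j'}\le u_j,\qquad D_j\le2^{u_j},\qquad r_j2^{D_j+s_j}\le N_{j'}.\tag{5}$$
The first inequality holds because $(k+1)\lfloor j/(k+1)^4\rfloor\le\lfloor j/(k+1)^3\rfloor$. The second holds because $D_j$ is a fixed power of $u_j$. In the third, the logarithm of the left side is at most $3D_j\le3\cdot2^{jk/(k+1)^2}=o(2^{j'})$.

**Step 1: condensers.** In this paragraph we drop the index $j$ from $D,s,r$. Consider a function
$$C:\{0,1\}^{D}\times\{0,1\}^{s}\to\{0,1\}^{r}.$$
Call $x$ *heavy for $(C,B)$* if $C(x,y)\in B$ for at least $D$ values of $y$. Call $C$ a *$j$-condenser* if, for every $B\subseteq\{0,1\}^r$ of density at most $2^{-2s}$, fewer than $2^r$ strings are heavy for $(C,B)$.

Choose $C$ uniformly at random and fix such a $B$. Each $x$ is heavy with probability at most $(2^s2^{-2s})^D=2^{-sD}$, independently of the other strings. Take a union bound over $B$ and over sets of $2^r$ strings. For $s\ge3$, the probability that $C$ is not a $j$-condenser is at most
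$$2^{2^r}\cdot2^{D2^r}\cdot2^{-sD2^r}\le2^{-2^r}.$$

Call a string $z\in\{0,1\}^{N_i}$ *$i$-useful* if both of the following hold:

* $z$ is a good seed.
* For each of the $k+1$ values of $j$ with $j'=i$, the first $r_j2^{D_j+s_j}$ bits of $z$ form the table of a $j$-condenser.

By (5), these tables fit into $z$ for large $i$. Usefulness is decidable in space $\mathrm{poly}(N_i)$ by exhaustive search. For large $i$, the fraction of strings that are not $i$-useful is at most
$$2^{-\sqrt{N_i}/2}+(k+1)2^{-2^{r_i}}\le\eta_i,\qquad\text{where }\eta_i:=2^{-3s_i}.$$

**Step 2: short names for useful strings.** Take an extractor $E_1$ with source length $N_j^{2k}$, output length $N_j$ and error $\eta_j$. Its seed length is some $e_j=O(2^j)$.

By (1), fewer than $2^{2N_j}\le2^{N_j^2}$ strings are exceptional for the set of strings that are not $j$-useful. Being exceptional is decidable in space $\mathrm{poly}(N_j)$. Lemma 11 therefore supplies a non-exceptional string $w_j$, computable in time $\mathrm{poly}(N_j)$. The set
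$$\{\rho\in\{0,1\}^{e_j}:E_1(w_j,\rho)\text{ is not $j$-useful}\}$$
has density at most $2\eta_j$, and it is again decidable in space $\mathrm{poly}(N_j)$.

Repeat the argument for this set. Use an extractor $E_2$ with source length $2^{2kj}$, output length $e_j$ and error $\eta_j$. Since $2e_j\le2^{2j}$ for large $j$, Lemma 11 supplies a non-exceptional string $\tilde w_j$.

The seed length of $E_2$ is $O(j+s_j)$, which is at most $r_j$ for large $j$. Pad it to $r_j$ with ignored bits, and define
$$G_j:\{0,1\}^{r_j}\to\{0,1\}^{N_j},\qquad G_j(\sigma)=E_1\big(w_j,E_2(\tilde w_j,\sigma)\big).$$
This map is computable in time $\mathrm{poly}(N_j)$. For large $j$, the set
$$B_j=\{\sigma:G_j(\sigma)\text{ is not $j$-useful}\}$$
has density at most $3\eta_j\le2^{-2s_j}$. It is decidable in space $\mathrm{poly}(N_j)$.

**Step 3: finding one name outside $B_j$.** For $\tau\in\{0,1\}^{r_{j'}}$, let $C_{j,\tau}$ be the function whose table is the first $r_j2^{D_j+s_j}$ bits of $G_{j'}(\tau)$. If $\tau\notin B_{j'}$, then $C_{j,\tau}$ is a $j$-condenser.

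Apply Lemma 11 with $\ell_j=D_j$ to the sets
$$\{x:x\text{ is heavy for }(C_{j,\tau},B_j)\}.$$
They are decidable in space $\mathrm{poly}(N_j)$, and $\ell_j^{1/k}=r_j\ge|\tau|$. If $\tau\notin B_{j'}$, the set has fewer than $2^{r_j}$ elements. We obtain a string $x_j$ that, for large $j$, is not heavy for any $\tau\notin B_{j'}$.

Apply Lemma 11 once more, with $\ell_j=s_j$, to the sets
$$\{y:C_{j,\tau}(x_j,y)\in B_j\}.$$
These are also decidable in space $\mathrm{poly}(N_j)$, and $\ell_j^{1/k}=u_j\ge|\tau|$ by (5). If $\tau\notin B_{j'}$, the set has fewer than $D_j\le2^{u_j}$ elements. We obtain strings $y_j$ and a constant $j_0$ such that, for all $j\ge j_0$,
$$\tau\notin B_{j'}\quad\Longrightarrow\quad C_{j,\tau}(x_j,y_j)\notin B_j.\tag{6}$$
Both $x_j$ and $y_j$ are computable in time $\mathrm{poly}(N_j)$, and neither depends on $\tau$.

Enlarge $j_0$ so that Steps 1 and 2 apply to every index $i\ge\lfloor j_0/(k+1)\rfloor$. For the finitely many such $i$ below $j_0$, hardwire a string $\sigma_i\notin B_i$. For $j\ge j_0$, compute recursively
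$$\sigma_j=C_{j,\sigma_{j'}}(x_j,y_j).$$
By (6) and induction, $\sigma_j\notin B_j$. The recursion is a chain of $O(\log j)$ steps, each taking time $\mathrm{poly}(N_j)$. The string $G_j(\sigma_j)$ is $j$-useful, and hence a good seed. ∎

### Proof of Theorem 3

Assume (H). Given $\psi$, choose the least $j\ge j_0$ with $N_j\ge4|\psi|^2$. Since $N_{j+1}=N_j^2$, we have $N_j=O(|\psi|^4)$. Compute a good seed of length $N_j$ by Proposition 10, and run the algorithm of Theorem 1.

Assume instead NP = coNP. The property "$z$ is the least good seed of its length" lies in the polynomial hierarchy, and hence in NP. For $n=\max(|\psi|,6)$, an NP machine can guess and verify the unique such $z$ of length $4n^2$. Thus $\Delta_{\psi,z}$ and $\Delta'_{\psi,z}$, for this $z$, are NP families indexed by $\psi$ alone. Apply Lemma 6.

In both cases we obtain deterministic parsimonious reductions from $\#\Sigma_1\mathrm{CNF}$, which is parsimoniously #·NP-complete by Cook–Levin. Lemma 6 gives #·NP ⊆ #Dep. The remaining claims follow from the results of [8] listed in Section 1. ∎

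## 5. Deterministic reductions without a hypothesis

### Proof of Theorem 4(a)

We use the polynomial designs of Nisan and Wigderson [12]. Let $q$ be the least power of two greater than $2m$, so $q\le4m$. Put $b=\lceil m/\log q\rceil$.

Encode each $y\in\{0,1\}^m$ injectively as a polynomial of degree less than $b$ over $\mathbb F_q$, and let $A_y\subseteq\mathbb F_q^2$ be its graph. Then $|A_y|=q$, and distinct graphs share fewer than $b$ points. Put
$$c_m=\sum_{i=b}^{q}\binom qi,\qquad e=\sum_{i=1}^{b-1}\binom{q^2}{i}.$$
Since $(b-1)\log q<m$ and $1\le b\le q/2$,
$$e\le q^{2(b-1)}<4^m\le2^{q-1}\le c_m<2^q\le16^m.$$

Take a set $W$ of $q$ new points, and identify its subsets with the integers $0,\dots,2^q-1$ in binary. Every initial segment of these integers is a downset.

Let $S$ be the set of models of $\psi$. If $S=\emptyset$, let $\Delta=\emptyset$. Otherwise let $\Delta$ consist of:

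1. the subsets of $\mathbb F_q^2$ of size less than $b$;
2. the subsets of $W$ numbered $1,\dots,c_m-e$;
3. the subsets of $A_y$ of size at least $b$, for each $y\in S^-$.

This is an NP family of downsets. The three groups are disjoint, and distinct $y$ contribute disjoint families to the third group. For $S\neq\emptyset$, the number of nonempty members is therefore
$$e+(c_m-e)+c_m(|S|-1)=c_m|S|.$$
Lemma 6 gives $\varphi$. To obtain $\varphi'$, end the second group at $c_m-e-1$. ∎

### Proof of Theorem 4(b)

We amplify a counting gap with extractors, as in Zuckerman [17], and then detect the gap from the size of a largest member of the downset. We may assume $\delta=1/a$ for an integer $a\ge2$.

Let $A\in\mathrm{AM}$. There are a polynomial $r=r(|x|)\ge|x|$ and sets $R_x\subseteq\{0,1\}^r$, with membership in NP, whose density is at least $2/3$ for $x\in A$ and at most $1/3$ for $x\notin A$.

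Put $m=(2r)^a$ and $K=m^{1-\delta}=m/(2r)$, so $K\ge2r$. Take an extractor $E$ with source length $m$, output length $r$ and error $1/10$. It has polynomially many seeds, so membership in
$$S_x=\{y\in\{0,1\}^m:E(y,s)\in R_x\text{ for more than half of the seeds }s\}$$
is in NP. Applying (1) to $R_x$ and to its complement gives
$$x\notin A\ \Rightarrow\ |S_x|<2^{2r},\qquad\qquad x\in A\ \Rightarrow\ |S_x|\ge2^{m-1}.$$

Express $S_x$ by a $\Sigma_1\mathrm{CNF}$ formula with $m$ free variables, and apply the assumed map. Let $\Delta_x$ be the downset of models of the output. Its ground set has size $v\le\mathrm{poly}(r)$.

If $x\notin A$, then $\Delta_x$ has fewer than $2^{K+2r}\le2^{2K}$ nonempty members. By downward closure, none of them has more than $2K$ elements.

If $x\in A$, then $\Delta_x$ has at least $2^{m-1}=2^{2rK-1}$ nonempty members. At most $v^{2K}=2^{O(K\log r)}$ nonempty sets have size at most $2K$. So for all sufficiently long $x$, some member has more than $2K$ elements.

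Thus, with finitely many exceptions, $x\in A$ exactly when $\Delta_x$ has a member of size greater than $2K$. This is an NP condition, so AM = NP.

If #Dep = #·NP, then Lemma 6 supplies a map with $\#_*\varphi=\#\psi$, so the argument applies. ∎

### Proof of Theorem 4(c)

Repeat the preceding argument with sets $R_x$ whose membership relation is in P. Then $x\mapsto|S_x|$ is in #P. By the assumption and Lemma 6, it counts the nonempty members of an NP family of downsets.

As before, we obtain an NP condition that holds when $R_x$ has density at least $2/3$ and fails when it has density at most $1/3$. This condition can replace Arthur's test in any MA protocol. ∎

## 6. Inclusion logic: proof of Theorem 5

Fix an inclusion logic formula and an input structure. Let $V$ be the polynomial-size set of assignments to the free variables. The satisfying teams include $\emptyset$ and are closed under unions. Hence each $X\subseteq V$ has a largest satisfying subteam $I(X)$. By Grädel [6], $I(X)$ is computable in polynomial time.

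It follows that
$$\mathrm{cl}(X)=V\setminus I(V\setminus X)$$
is a polynomial-time closure operator whose closed sets are the complements of the satisfying teams.

We choose one generating set for each closed set, in the manner of standard monomials. Order $V$, give its $i$-th element weight $2^i$, and let the weight of a set be the sum of the weights of its elements. Call $X$ *least* if it is the lightest set with closure $\mathrm{cl}(X)$.

Each closed set has exactly one least generating set, and $\emptyset$ is least. So the number of nonempty least sets equals the number of nonempty satisfying teams.

*The least sets form a downset.* Suppose $Y\subseteq X$, and some $Y'$ lighter than $Y$ has the same closure as $Y$. Then $(X\setminus Y)\cup Y'$ is lighter than $X$ and has the same closure as $X$.

*Being least is decidable in polynomial time.* For $v\in X$, put
$$X_v=\{w\in X:w>v\}\cup\{w\in\mathrm{cl}(X):w<v\}.$$
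We claim that $X$ fails to be least exactly when $\mathrm{cl}(X_v)=\mathrm{cl}(X)$ for some $v\in X$. This condition is sufficient because $X_v$ is lighter than $X$.

Conversely, let $X'$ be lighter than $X$ with the same closure, and let $v$ be the largest element on which they differ. Then $v\in X$ and $X'\subseteq X_v\subseteq\mathrm{cl}(X)$. Hence $\mathrm{cl}(X_v)=\mathrm{cl}(X)$.

Lemma 6 now places the counting function in #Dep. ∎
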